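# Thermalization of an isolated large-spin Fermi gas below a sharp magnetization threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-changing collisions drive a large-spin Fermi gas towards a steady state. So far this relaxation has been measured and simulated for selected initial conditions. We determine its outcome analytically for a uniform three-dimensional gas of spin $F\ge5/2$, using the Boltzmann equation with Pauli blocking. We prove that if the magnetization per atom is below $F-2$, every initial state with a nonzero collision integral converges to a unique Fermi-Dirac state that occupies all spin components. The threshold $F-2$ is optimal. The result holds at any degeneracy and any distance from equilibrium. It allows arbitrary spin coherence at weak magnetic field, and arbitrary quadratic Zeeman splitting for incoherent mixtures. We also obtain the final temperature and a lower bound on the duration of the prethermal stage.

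## I. Introduction

An increasing entropy does not by itself make an isolated system thermalize, because the evolution may stop in any state that produces no entropy. Ultracold fermions with large spin have many such states. Atoms in the same spin state do not collide, some spin mixtures are stable, and Pauli blocking can close the remaining channels.

Spin-changing collisions in $^{40}$K have been observed in optical lattices and in bulk gases [1,2]. Ebling *et al.* [3] derived a spin-coherent Boltzmann equation for this system and reproduced the measured redistribution among the ten spin states. Their equation has no Pauli blocking of final states, and in three dimensions it was solved with a frozen momentum distribution. They also pointed out that the equilibrium state is hard to determine. Pauli blocking was later included in a numerical study [4], following Jeon and Mullin [5].

For matrix-valued Boltzmann equations with spin 1/2, H theorems and existence results are known, and the approach to equilibrium has been simulated [6–8]. Convergence has been proved for the scalar Fermi-Dirac Boltzmann equation [9–12], which has no spin sector in which the gas could become trapped. Such trapping resembles the global attractor problem of chemical kinetics. Recent results on that problem [13] concern finitely many commuting concentrations. To our knowledge, convergence has not been proved for a Fermi gas with spin-changing collisions.

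In this paper we prove it for the full nonlinear equation of a uniform gas, as realized in box traps [14]. Three new results enter. First, we classify all states without entropy production. Second, we show that rotational symmetry forces every stable incomplete mixture to carry a magnetization of at least $F-2$. Third, we show that a gas in a single spin state, although collisionless, is never approached below this threshold. The result applies to $^{40}$K and to the spin preparations used in Ref. [3].

## II. Collision processes in a degenerate large-spin gas

We consider fermions of mass $M$ and half-integer spin $F$, with $N=2F+1$ components. The state is an $N\times N$ occupation matrix $0\le W(p)\le1$. The spin density matrix, density and magnetization per atom are

$$\rho=\int\frac{d^3p}{(2\pi\hbar)^3}W,\qquad n=\mathrm{Tr}\rho,\qquad \bar m=\frac{\mathrm{Tr}(S_z\rho)}{n}.$$

The s-wave interaction is described by the two-spin operator $V=\sum_{S\ \rm even}a_SP_S$, where $P_S$ projects on total spin $S$. It vanishes on symmetric spin states. We assume throughout that

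$$F\ge\tfrac52,\qquad a_S>0,\qquad a_S\ne a_{2F-1}\ \text{ for }S<2F-1. \tag{1}$$

This holds for $^{40}$K, where the $a_S$ increase from about 120 to 169 Bohr radii and $a_8-a_6\approx2.5$ Bohr radii [1,4].

With the quadratic Zeeman splitting $Q$, the kinetic equation is

$$\partial_tW+\frac i\hbar\left[QS_z^2+V^{\rm mf},W\right]=I[W],\qquad V^{\rm mf}=\frac{8\pi\hbar^2}{M}\mathrm{Tr}_2[V(1\otimes\rho)]. \tag{2}$$

The collision integral reads

$$I[W](p_1)=-\sum_\Delta\int\frac{d^3p_2\,d\Omega}{(2\pi\hbar)^3}\,\frac{q'}{M}\,\mathrm{Tr}_2\!\left(V_\Delta^\dagger\Xi_\Delta+\Xi_\Delta^\dagger V_\Delta\right), \tag{3}$$

$$\Xi_\Delta=\tilde W_{34}V_\Delta W_{12}-W_{34}V_\Delta\tilde W_{12}. \tag{4}$$

Here $W_i=W(p_i)$, $\tilde W=1-W$, $W_{12}=W_1\otimes W_2$ and $\tilde W_{12}=\tilde W_1\otimes\tilde W_2$. With $q=p_1-p_2$ and $q'=\sqrt{q^2+\Delta}$, the outgoing momenta are $p_{3,4}=(p_1+p_2\pm q'\Omega)/2$. Only real $q'$ contribute. We treat two regimes.

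**(I) Weak field, arbitrary coherence.** The Zeeman energy is small compared with the kinetic energy and enters only the commutator. The sum has the single term $\Delta=0$, $V_0=V$. We set $Q'=0$.

**(II) Arbitrary field $Q\neq0$, diagonal $W$.** The operator $V_\Delta$ collects the elements $\langle cd|V|ab\rangle$ with $4MQ(a^2+b^2-c^2-d^2)=\Delta$. Then $V_0$ describes spin-conserving collisions, and $W$ stays diagonal. We set $Q'=Q$.

In both regimes $V_0\ge a_{\min}P_A$, where $P_A$ projects on antisymmetric spin states. Density, momentum, $\bar m$ and the mean of $p^2/2M+Q'S_z^2$ are conserved. For $Q=0$ the whole spin vector is conserved, and we choose the $z$ axis along it.

Equation (3) is the standard Born collision term [4–7]. With $g=4\pi\hbar^2/M$, Wick factorization gives the first-order pair correlation $2g\,\Xi/(E_{12}-E_{34}+i0)$, and its on-shell part yields Eq. (3). As in Refs. [3,4], we omit the principal value, a higher-order correction to the mean field. For $Q=0$ and $\tilde W\to1$ one recovers the three-dimensional collision integral of Ref. [3]. We take Eqs. (2)–(4) as the model and make no further approximation.

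By a solution we mean a function $0\le W\le1$ that satisfies the time-integrated equation in $L^1$ and whose fourth momentum moment is bounded on finite time intervals. A global solution exists for every initial state with finite fourth moment (Appendix B).

## III. Thermalization of spin and motion

Let $s=-\int\frac{d^3p}{(2\pi\hbar)^3}\mathrm{Tr}(W\ln W+\tilde W\ln\tilde W)$ be the entropy density.

**Theorem.** *Assume (1), and let $W$ be a solution in regime I or II with*

$$|\bar m|<F-2. \tag{5}$$

*Suppose that at some time $t_0$ the entropy is positive and $\rho$ has rank at least two. Then*

$$\lim_{t\to\infty}\int d^3p\,(1+p^2)\,\|W(p,t)-W_{\rm eq}(p)\|=0,$$

*where*

$$W_{\rm eq}=\left\{\exp\left[\beta\left(\frac{(p-\bar p)^2}{2M}+Q'S_z^2-hS_z-\mu\right)\right]+1\right\}^{-1}. \tag{6}$$

*The parameters $0<\beta<\infty$, $\bar p$, $h$ and $\mu$ are uniquely fixed by the conserved quantities. The bound $F-2$ cannot be replaced by any larger number.*

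The assumption on entropy and rank is automatic if the initial collision integral is nonzero (Sec. IV A). Zero-temperature mixtures with an open collision channel are therefore included.

To see that the threshold is optimal, take Fermi-Dirac distributions in $m=F$ and $m=F-2$ at a common positive temperature. No other antisymmetric pair has the same total magnetization, so this state is stationary. Its $\bar m$ can take any value between $F-2$ and $F$.

For $^{40}$K the threshold is $5/2$. The balanced $m=\pm1/2$ mixture of Ref. [3] and all its spin rotations have $\bar m=0$. We draw three conclusions.

*Final populations.* All spin coherences in the $S_z$ basis decay, and with them the mean-field oscillations. The populations tend to

$$n_m=-\lambda_T^{-3}\,\mathrm{Li}_{3/2}\!\left(-e^{\beta(\mu+hm-Q'm^2)}\right),\qquad \lambda_T^2=\frac{2\pi\hbar^2\beta}{M}.$$

For $\bar m=0$ we have $h=0$, so the weak-field populations become equal. At positive temperature no finite field closes the $\pm1/2$ subsystem exactly, and this formula gives its total loss.

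*Heating.* Take a balanced $\pm1/2$ mixture at zero temperature and weak field, with Fermi temperature $T_F$. Energy conservation gives

$$\frac35T_F=\frac32T\left[1+\frac{d}{4\sqrt2}+\left(\frac18-\frac{2}{9\sqrt3}\right)d^2+\dots\right],\qquad d=\frac{8}{3\sqrt\pi N}\left(\frac{T_F}{T}\right)^{3/2}.$$

The bracket is the virial series of the ideal Fermi gas. For $N=10$ one finds $T\approx0.36\,T_F$, independently of the scattering lengths and of any initial spin rotation.

*Duration of the prethermal stage.* Let $\Phi_j$ be the sum of the $j$ largest eigenvalues of $\rho/n$. Every solution in regime I obeys

$$|\Phi_j(t)-\Phi_j(0)|^2\le2\pi\,(a_{\max}-a_{\min})^2\,\bar v\,t\,[s(t)-s(0)], \tag{7}$$

where $\bar v$ is the conserved rms relative speed. The entropy gain is bounded independently of the $a_S$. Redistribution therefore takes a time at least of order $(a_{\max}-a_{\min})^{-2}$, however fast the spin-conserving collisions are. This turns the slow time scale estimated in Ref. [3] into an inequality that holds far from equilibrium.

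## IV. Derivation of the long-time limit

We use units in which the constant prefactors in $\rho$ and Eq. (3) equal one. We write $f=\mathrm{Tr}\,W$ and $\langle p\rangle=1+|p|$. The positive constants $c,C$ do not depend on time. Note that $\int f\langle p\rangle^2\le C$ by the conservation laws.

### A. Entropy production

The measure $d\nu_\Delta=q'\,dp_1dp_2d\Omega$ is mapped to $d\nu_{-\Delta}$ by reversing the collision, while $V_\Delta\to V_\Delta^\dagger$ and $\Xi_\Delta\to-\Xi_\Delta^\dagger$. For a Hermitian test matrix $\varphi(p)$, put

$$\varphi_{1+2}=\varphi_1\otimes1+1\otimes\varphi_2,\qquad \nabla\varphi=\varphi_{3+4}V_\Delta-V_\Delta\varphi_{1+2}.$$

Exchanging the particles and reversing the collision gives

$$\int\mathrm{Tr}(\varphi I)=\frac12\mathrm{Re}\sum_\Delta\int d\nu_\Delta\mathrm{Tr}[(\nabla\varphi)^\dagger\Xi_\Delta]=\mathrm{Re}\sum_\Delta\int d\nu_\Delta\mathrm{Tr}[(\nabla\varphi)^\dagger\tilde W_{34}V_\Delta W_{12}]. \tag{8}$$

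The conserved quantities satisfy $\nabla\varphi=0$. The mean field conserves spin because $[V^{\rm mf},\rho]\propto\mathrm{Tr}_2[V,\rho\otimes\rho]$.

Let $w_i,w_j,w_k,w_l$ be eigenvalues of $W_1,\dots,W_4$. In the corresponding eigenbases, $\Xi_{kl,ij}=V_{kl,ij}(\xi_+-\xi_-)$ with $\xi_+=w_iw_j\tilde w_k\tilde w_l$ and $\xi_-=\tilde w_i\tilde w_jw_kw_l$. As in Refs. [6,7], the entropy production is

$$D=\frac12\sum_\Delta\int d\nu_\Delta\sum_{ijkl}|(V_\Delta)_{kl,ij}|^2(\xi_+-\xi_-)\ln\frac{\xi_+}{\xi_-}\ge0.$$

Appendix B shows that

$$s(t')-s(t)\ge\int_t^{t'}D\,dt'',\qquad\int_0^\infty D\,dt<\infty. \tag{9}$$

We have $(\xi_+-\xi_-)\ln(\xi_+/\xi_-)\ge2(\xi_+-\xi_-)^2/(\xi_++\xi_-)$. The Cauchy-Schwarz inequality, reversal symmetry and $\xi_+\le w_iw_j$ then give

$$\left|\int\mathrm{Tr}(\varphi I)\right|^2\le\frac D2\sum_\Delta\int d\nu_\Delta\mathrm{Tr}[(\nabla\varphi)^\dagger(\nabla\varphi)W_{12}]. \tag{10}$$

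In particular $\|I\|_{L^1}^2\le CD$, so

$$\int_t^{t+1}\|I\|_{L^1}\,dt'\to0\qquad(t\to\infty). \tag{11}$$

If $I[W(0)]\neq0$, then $I\ne0$ at small times by weak continuity (Appendix A), and Eqs. (9) and (10) give $s>0$. Also $\mathrm{rank}\,\rho\ge2$, since rank one implies $I=0$.

To prove Eq. (7), let $\varphi$ project on the $j$ leading eigenvectors of $\rho$. The commutator in Eq. (2) does not change eigenvalues, so $n\dot\Phi_j=\int\mathrm{Tr}(\varphi I)$ for almost all $t$. On antisymmetric states,

$$\nabla\varphi=\left[\varphi_{1+2}-1,\ V-\tfrac12(a_{\max}+a_{\min})\right],$$

which has norm at most $a_{\max}-a_{\min}$. On symmetric states $\nabla\varphi=0$. Equation (10) gives $\dot\Phi_j^2\le2\pi(a_{\max}-a_{\min})^2\bar vD$, and integration in time yields Eq. (7).

### B. Stable spin mixtures

We call a subspace $R\subset\mathbb C^N$ *closed* if $V$ maps $R\wedge R$ into itself. Let $Y$ be the set of spinors that lie in some closed plane.

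**Lemma 1.**

(a) *On every closed plane, some spin component $\mathbf e\cdot\mathbf S$ has expectation at least $F-2$ in all states.*

(b) *There is no closed subspace of dimension $3\le r\le N-1$.*

(c) *If $\zeta\notin Y$ and $V(\zeta\wedge u)=\zeta\wedge u'$, then $\zeta\wedge u=0$.*

(d) *If $e^{-i\theta S_z^2}\zeta\in Y$ for infinitely many $\theta$ in a bounded interval, then $\zeta$ is supported on $m\ge F-2$ or on $m\le-(F-2)$.*

(e) *If $Z>0$ and $[Z\otimes Z,V]=0$, then $\ln Z=\alpha+\mathbf b\cdot\mathbf S$.*

*Proof.* The operator $V$ commutes with the complexified rotation group $SL(2,\mathbb C)$. Borel's theorem [15] states that a connected solvable algebraic group acting on a nonempty projective variety has a fixed point. We apply it to the subgroup generated by $S_z$ and $S_+$. It shows that every nonempty invariant algebraic set of $r$-dimensional subspaces contains

$$R_r=\mathrm{span}\{|F\rangle,\dots,|F-r+1\rangle\}.$$

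The pair $|F\rangle\wedge|F-1\rangle$ has total spin $2F-1$. Two facts follow for every $u\wedge v\ne0$. First, $P_{2F-1}(u\wedge v)\ne0$. Second, if $u\wedge v$ is an eigenvector of $V$, its eigenvalue is $a_{2F-1}$, so by (1) it has total spin $2F-1$.

(a) Let $s_i$ be the $2\times2$ compression of $S_i$ to the closed plane. Evaluating $\mathbf S_1\cdot\mathbf S_2$ in the normalized state $u\wedge v$ gives

$$\det s_1+\det s_2+\det s_3=F(F-2). \tag{12}$$

Choose axes with $\mathrm{Tr}\,s_1=\mathrm{Tr}\,s_2=0$ and $\mathrm{Tr}\,s_3\ge0$. The first two determinants are nonpositive, so $\det s_3\ge F(F-2)$. Both eigenvalues of $s_3$ are then positive and at most $F$. Hence both are at least $F-2$.

(b) Otherwise $R_r$ is closed. The vector $|m+1\rangle\wedge|m\rangle$ with $m=F-r+1$ is the only one of its magnetization in $R_r\wedge R_r$, so it is an eigenvector of $V$. Equation (12) becomes

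$$m(m+1)-\tfrac12[F(F+1)-m(m+1)]=F(F-2).$$

Its solutions are $m=F-1$ and $m=-F$, that is, $r=2$ and $r=N$.

(c) We have $P_{2F-1}[\zeta\wedge(u'-a_{2F-1}u)]=0$. By the first fact, $V(\zeta\wedge u)=a_{2F-1}\,\zeta\wedge u$. If $\zeta\wedge u\ne0$, this puts $\zeta$ in $Y$.

(d) The set $Y$ is defined by the condition that $u\mapsto(V-a_{2F-1})(\zeta\wedge u)$ has rank at most $N-2$. It is therefore an $SL(2,\mathbb C)$-invariant algebraic cone. By analyticity it contains $e^{\tau(S_z-m_0)^2}\zeta$ for all real $\tau$ and $m_0$.

Letting $\tau\to-\infty$ shows that $|m\rangle\in Y$ for every $m$ in the support of $\zeta$. By (a), $|m|\ge F-2$ for all these $m$.

Suppose the extreme values satisfy $m_-<0<m_+$. Take $m_0=(m_++m_-)/2$ and $\tau\to+\infty$. Then $Y$ contains a superposition of $|m_+\rangle$ and $|m_-\rangle$, and a factor $e^{\gamma S_z}$ tunes its $\langle S_z\rangle$ to zero. If $m_+-m_-\ge2$, its transverse spin vanishes too, contradicting (a).

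The only other case is $F=5/2$, $m_\pm=\pm1/2$. Represent spinors by binary quintics. A factor $e^{\gamma S_z}$ with complex $\gamma$ brings the state to $x^2y^2(x+y)$. This is $SL(2,\mathbb C)$-equivalent to a multiple of $x(x^2-y^2)^2$, whose components are $m=5/2,1/2,-3/2$. The same tuning now contradicts (a).

(e) The matrices $X$ with $[X_{1+2},V]=0$ include $\ln Z$ and form a rotation-invariant space. This space is a sum of multipoles. If it contains rank $\ell$, it contains $S_-^\ell$, and $(S_-^\ell)_{1+2}$ then preserves total spin $2F-1$.

Write $e_j=|F-j\rangle$. The states of total spin $2F-1$ arise by lowering $e_0\wedge e_1$. Each therefore contains every $e_i\wedge e_j$ with $i<j$ and the given $i+j$, all with the same sign. For $\ell\ge2$, however,

$$(S_-^\ell)_{1+2}\,e_0\wedge e_1=c_1\,e_0\wedge e_{\ell+1}-c_2\,e_1\wedge e_\ell,\qquad c_2>0.$$

For $\ell<2F$ we have $c_1>0$, so the signs differ. For $\ell=2F$ the term $e_2\wedge e_{2F-1}$ is missing. Hence $\ell\le1$. ∎

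The next lemma connects these subspaces to the kinetic equation. It is proved in Appendix C.

**Lemma 2.** *Let $W$ have finite energy and $I[W]=0$. Then $s=0$, or $\mathrm{rank}\,\rho=1$, or*

$$W\tilde W^{-1}=e^{-\beta[(p-\bar p)^2/2M+Q'S_z^2]}\,Z,\qquad \beta>0,\quad Z\ge0,\quad[Z\otimes Z,V]=0. \tag{13}$$

*In the last case the range of $Z$, which equals that of $\rho$, is closed.*

### C. Instability of the single-component gas

Let $\zeta$ be a leading unit eigenvector of $\rho$ and $P_\perp=1-|\zeta\rangle\langle\zeta|$. We call atoms orthogonal to $\zeta$ impurities and define

$$x(p)=\mathrm{Tr}(P_\perp W),\qquad\varepsilon=\int x,\qquad\varepsilon_1=\int x\langle p\rangle.$$

The energy bound gives $\varepsilon\le\varepsilon_1\le C\varepsilon^{1/2}$.

**Lemma 3.** *Under the assumptions of the theorem, $\inf_{t\ge t_0}\varepsilon(t)>0$.*

*Proof.* We treat regime I here and regime II in Appendix D. Let $\varepsilon<n/3$, so that the leading eigenvalue is simple and $\dot\varepsilon=\int\mathrm{Tr}(P_\perp I)$.

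An antisymmetric pair contains one or two impurities. Let $\Pi$ project on antisymmetric pairs with two, and put $J=\Pi V(1-\Pi)$. Then $\nabla P_\perp=J-J^\dagger$, and Eq. (8) gives

$$\dot\varepsilon=\mathrm{Re}\int d\nu_0\,\mathrm{Tr}[(J^\dagger-J)\tilde W_{34}VW_{12}].$$

We use $J^\dagger=J^\dagger\Pi$ and the decomposition

$$\Pi\tilde W_{34}V=J+\Pi V\Pi-\Pi(1-\tilde W_{34})V.$$

In the seminorm $\|X\|_W^2=\mathrm{Tr}(X^\dagger XW_{12})$ we have

$$\|\Pi\|_W^2\le x_1x_2,\qquad\|V\|_W^2\le C(f_1x_2+x_1f_2).$$

In operator norm, $\|\Pi(1-\tilde W_{34})\|^2\le\|\Pi(1-\tilde W_{34})\Pi\|\le x_3+x_4$. By the Cauchy-Schwarz inequality, the integrand is at least

$$\tfrac12\|J\|_W^2-C\left[x_2\sqrt{f_1x_1}+f_1x_2(x_3+x_4)+(1\leftrightarrow2)\right].$$

The first error term integrates to at most $C\varepsilon^{1/2}\varepsilon_1$. By Eq. (A2), the second integrates to at most $C(\varepsilon^{5/4}+\varepsilon^{1/2}\varepsilon_1)$.

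For the main term, let $\kappa(\zeta)$ be the smallest eigenvalue of $J^\dagger J$ on $\zeta\wedge\mathbb C^N$. It is continuous in $\zeta$, and by Lemma 1(c) it is positive outside $Y$. With $z=\langle\zeta|W|\zeta\rangle$ and $o=P_\perp W\zeta$,

$$\|J\|_W^2\ge\kappa\left[\tfrac12(z_1x_2+x_1z_2)-\mathrm{Re}\langle o_1|o_2\rangle\right].$$

Since $\zeta$ is an eigenvector of $\rho$, we have $\int o=0$. The kernel $|p_1-p_2|$ is negative semidefinite on functions with zero integral [16]. The coherence term therefore contributes with a nonnegative sign.

Moreover $\int dp_1\,z_1|p_1-p_2|\ge c\langle p_2\rangle$, because $z\le1$ has mass above $2n/3$ and bounded energy. Altogether,

$$\dot\varepsilon\ge\left(c\,\kappa(\zeta)-C\varepsilon^{1/2}\right)\varepsilon_1-C\varepsilon^{5/4}. \tag{14}$$

In particular $d\ln\varepsilon/dt\ge-C$, so $\varepsilon$ cannot vanish in finite time.

Suppose that $\inf\varepsilon=0$. For large $k$, let $t_k$ be the first time after $t_0$ with $\varepsilon=1/k$, so that $t_k\to\infty$. By Eq. (11), a subsequence of $\rho(t_k+\tau)$ converges uniformly on $-1\le\tau\le0$ to a solution of the collisionless equation. This solution has rank one, so its mean-field commutator vanishes and $\zeta(\tau)=e^{-iQ\tau S_z^2/\hbar}\zeta(0)$.

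Its magnetization obeys (5). By Lemma 1(d), or by Lemma 1(a) if $Q=0$, we have $\kappa(\zeta(\tau))>0$ for all but finitely many $\tau$. Equation (14) and Fatou's lemma give

$$\liminf_k\ \ln\frac{\varepsilon(t_k)}{\varepsilon(t_k-1)}\ge c\int_{-1}^0\kappa(\zeta(\tau))\,d\tau>0.$$

This contradicts the choice of $t_k$. ∎

### D. Identification of the final state

Lemma 3 implies a uniform bound on the fourth moment (Appendix E). Every sequence $t_k\to\infty$ thus has a subsequence along which $W(t_k)$ converges weakly to some $W_*$ with the same conserved quantities.

The solution is Lipschitz in time with values in $L^1$. By Eq. (11) we can shift the $t_k$ by vanishing amounts so that $\|I[W(t_k)]\|_{L^1}\to0$. Weak continuity of $I$ (Appendix A) gives $I[W_*]=0$.

The entropy is weakly upper semicontinuous, so $s[W_*]\ge s(t_0)>0$. Lemma 3 gives $\mathrm{rank}\,\rho_*\ge2$. By Lemmas 2 and 1(b), every limit point has the form (13), with rank $2$ or $N$.

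By Eq. (11), $W(t_k+\tau)$ converges to the collisionless evolution $W_*(\tau)$ of $W_*$. Each $W_*(\tau)$ is again a limit point, with the same rank.

*Rank two is impossible.* The range of $\rho_*(\tau)$ would be a closed plane for all $\tau$. Then $[V,\rho_*\otimes\rho_*]=0$, and the plane evolves with $e^{-iQ\tau S_z^2/\hbar}$. For $Q\ne0$, Lemma 1(d) places the plane in the union of two subspaces, hence in one of them, so $|\bar m|\ge F-2$. For $Q=0$ the same bound follows from Lemma 1(a). Both contradict (5).

*Rank $N$ gives Eq. (6).* By Lemma 1(e), $\ln Z=\alpha+\mathbf b\cdot\mathbf S$. Two such states $W,W'$ with the same conserved quantities coincide, provided that their $\mathbf b$ couples only to conserved spin components. Indeed,

$$\int\mathrm{Tr}\left[(W-W')\left(\ln W\tilde W^{-1}-\ln W'\tilde W'^{-1}\right)\right]=0,$$

and the entropy is strictly concave. It remains to show that $\mathbf b$ points along $z$.

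- In regime II this holds because $Z$ is diagonal.
- For $Q=0$ it follows from the uniqueness just shown, applied to rotations about $z$.
- In regime I with $Q\ne0$, the mean field is invariant under rotations about $\mathbf b$ and so commutes with $W_*$. The matrix $e^{-i\theta S_z^2}(\mathbf b\cdot\mathbf S)e^{i\theta S_z^2}$ must then stay linear in $\mathbf S$. Its derivative at $\theta=0$ is a rank-two tensor, which vanishes only if $b_x=b_y=0$.

All limit points therefore equal $W_{\rm eq}$, and $W(t)$ converges weakly. Appendix E shows that the convergence is strong. This proves the theorem.

## V. Conclusion

We have shown that, within kinetic theory, a uniform large-spin Fermi gas with $|\bar m|<F-2$ thermalizes as soon as its collision integral is nonzero. The threshold is set by rotational symmetry and is the same for all scattering lengths satisfying (1). The relaxation that Ref. [3] found for particular preparations is thus the general behavior in this range. It survives Pauli blocking and ends in the explicit state (6).

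Several questions remain open. We have bounded the relaxation time only from below. We have not determined which states thermalize for $|\bar m|\ge F-2$, nor treated coherent states at strong field. The theorem also does not cover one dimension or harmonic traps. A trap admits further nonthermal states, such as two polarized clouds on orbits that never meet.

## Appendix A: Collision geometry

At fixed $p_2$ and $p_3$, energy conservation confines $p_1$ to the plane $(p_3-p_1)\cdot(p_3-p_2)=\Delta/4$. With the area element $dA$ of this plane, Carleman's representation reads

$$q'\,dp_1\,d\Omega=\frac{4\,dp_3\,dA(p_1)}{|p_3-p_2|}. \tag{A1}$$

We use three properties of collisions with $\Delta=0$.

**(G1)** At fixed $p_1$ and $\Omega$, the maps $p_2\mapsto p_{3,4}$ have Jacobians $(1\mp\Omega\cdot\hat q)/8$ and are injective where these are nonzero. For $|\Omega\cdot\hat q|\le1/2$ both Jacobians are at least $1/16$.

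**(G2)** For almost every pair $(p_1,p_2)$ in a measurable set $\mathcal E$, the directions $\Omega$ with $(p_3,p_4)\in\mathcal E$ have positive measure. This is Fubini's theorem at fixed total momentum and fixed $|q|$.

**(G3)** Let $p_0$ be a density point of a set $E$ and let $p_2\ne p_0$. Then the collisions with $p_1,p_3\in E$ and $|p_3-p_0|<|p_1-p_0|$ have positive measure. Indeed, by Eq. (A1) those with $|p_3-p_0|<|p_1-p_0|<\delta$ have measure at least $c\delta^5$. Among them, those with $p_1$ or $p_3$ outside $E$ have measure $o(\delta^3)\,O(\delta^2)$.

*Blocking by impurities.* For $0\le x\le f$ with $\int x=\varepsilon$, split $\int q'\,dp_1d\Omega\,f_1x_3$ into three regions.

- The region $|p_1|>K$ contributes at most $C(K^{-1}+\langle p_2\rangle K^{-2})$.
- The region $|p_3-p_2|\le\delta$ has solid angle at most $C\min(1,\delta^2/q'^2)$ and contributes at most $C\delta$.
- By Eq. (A1), the rest contributes at most $CK^2\varepsilon/\delta$.

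Choosing $\delta=K^{-1}=\varepsilon^{1/4}$ gives

$$\int d\nu_\Delta\,f_1x_2x_3\le C\left(\varepsilon^{5/4}+\varepsilon^{1/2}\varepsilon_1\right). \tag{A2}$$

The same bound holds with $x_4$ in place of $x_3$.

*Weak continuity.* In the scalar case this property goes back to Lions [17]; see also Ref. [9]. Let $u^k,v^k$ be uniformly bounded functions converging weakly to $u,v$, and let $\psi$ be continuous with compact support. We claim that

$$\int q'\,dp_1d\Omega\ \psi(p_1,p_2,p_3)\,u^k(p_1)\,v^k(p_3) \tag{A3}$$

converges to the same expression with $u,v$, locally uniformly in $p_2$, and that the limit is continuous.

At fixed $p_2$ it suffices to take $\psi=\psi_1(p_1)\psi_3(p_3)$. By Eq. (A1), the $p_1$ integral is the Radon transform of $\psi_1u^k$. The Radon transform is compact on square-integrable functions supported in a ball [18]. The plane depends on $p_3$ through a map that is locally invertible almost everywhere. The $p_1$ integral therefore converges boundedly and in measure as a function of $p_3$, which gives convergence of (A3). Applying this to translated sequences gives local uniformity and continuity.

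It follows that products of three such sequences, taken at three different momenta of a collision, converge weakly. The quartic terms in Eq. (4) cancel. Each remaining term is bounded by $Cf_1f_2$ or $Cf_3f_4$, whose tails are controlled by the energy. Hence $I[W]$ is weakly continuous on sets of bounded mass and energy.

## Appendix B: Existence and H theorem

*Existence.* We adapt the standard construction [8,9]. Write $I=\{G,\tilde W\}-\{L,W\}$, where

$$G=\sum_\Delta\int q'dp_2d\Omega\ \mathrm{Tr}_2[(1\otimes\tilde W_2)V_\Delta^\dagger W_{34}V_\Delta]\ge0,$$

and $L\ge0$ follows by exchanging $W$ and $\tilde W$. First keep only collisions with all $|p_i|\le K$, and clip the eigenvalues of $W$ to $[0,1]$ inside $G$ and $L$. This gives a locally Lipschitz differential equation in $L^1\cap L^\infty$. With $\mathcal K=G+L+i(QS_z^2+V^{\rm mf})/\hbar$, it reads

$$\partial_tW=2G-\mathcal KW-W\mathcal K^\dagger,\qquad\partial_t\tilde W=2L-\mathcal K\tilde W-\tilde W\mathcal K^\dagger.$$

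Both matrices stay nonnegative, so the clipping is inactive, the conservation laws hold, and the solution is global.

Energy conservation gives the Povzner-type inequality

$$|p_3|^4+|p_4|^4-|p_1|^4-|p_2|^4\le C\langle p_1\rangle^2\langle p_2\rangle^2-2p_3^2p_4^2. \tag{B1}$$

By Eq. (8), $m_4=\int f|p|^4$ obeys $\dot m_4\le C\int f\langle p\rangle^3\le C(1+m_4)$, uniformly in $K$. Also $\|\partial_tW\|_{L^1}\le C$. A subsequence therefore converges weakly at all times as $K\to\infty$. By Appendix A its limit solves Eq. (2).

*H theorem.* Following Lu [9], we regularize the logarithm:

$$\varphi_\eta=\ln(\tilde W+\eta e^{-|p|})-\ln(W+\eta e^{-|p|}).$$

This matrix commutes with $W$ and grows at most linearly in $|p|$. It is the derivative of a regularized entropy, which tends to $s$ as $\eta\to0$ by dominated convergence.

Equation (8) gives $D$ with the logarithm replaced by $\ln(\xi_+^\eta/\xi_-^\eta)$, where each factor of $\xi_\pm^\eta$ is increased by $\eta e^{-|p_i|}$. If $\xi_+>\xi_-$ but $\xi_+^\eta<\xi_-^\eta$, then

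$$(\xi_+-\xi_-)\ln(\xi_-^\eta/\xi_+^\eta)\le\xi_-^\eta-\xi_+^\eta\le\xi_-^\eta-\xi_-.$$

The opposite case is symmetric, so the negative part integrates to $O(\eta)$. Fatou's lemma yields the first inequality in Eq. (9). For a single state of finite energy, the same argument shows that $I[W]=0$ implies $D=0$, and hence $\Xi_\Delta=0$ almost everywhere.

On sets of bounded mass and energy, $s$ is bounded, concave and continuous in $L^1$. This gives the second part of Eq. (9) and weak upper semicontinuity.

## Appendix C: States without entropy production

We prove Lemma 2. Let $\Xi_\Delta=0$ almost everywhere, $s>0$ and $\mathrm{rank}\,\rho\ge2$. The first three steps use only $\Delta=0$.

*Step 1: $W\ne0$ almost everywhere.* Since $s>0$, there is a bounded set $E$ of positive measure on which $W(p)$ has a measurable unit eigenvector $e(p)$ with eigenvalue in $(0,1)$. By shrinking $E$, we make $e(p)$ as close as we wish to a fixed unit vector $e_0$.

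For $p_1,p_3\in E$, define a matrix $\Theta$ by

$$\langle y|\Theta|y'\rangle=\langle e(p_3)\otimes y|V_0|e(p_1)\otimes y'\rangle.$$

If both vectors equal $e_0$, then $\Theta$ is positive definite on $e_0^\perp$. By continuity its rank is at least $N-1$. Since $V_0$ annihilates symmetric states, $\ker\Theta=\mathbb Ce(p_1)$ and $\ker\Theta^\dagger=\mathbb Ce(p_3)$.

The equation $\Xi_0=0$ gives $\tilde W_4\Theta W_2=\gamma\,W_4\Theta\tilde W_2$ with $0<\gamma<\infty$. Thus $\Theta$ maps the range and kernel of $W_2$ into those of $W_4$. If $P(p)$ projects on the range of $W(p)$, this means

$$\Theta P(p_2)=P(p_4)\Theta.$$

It follows that $e(p_1)$ lies in the range of $W_2$ or is orthogonal to it. The first alternative holds exactly when $|P(p_2)e_0|>1/2$. The same is true for $e(p_3)$ and $W_4$. Comparing ranks gives $r(p_2)=r(p_4)$, where

$$r(p)=\mathrm{rank}\,W(p)-\mathbf 1\{|P(p)e_0|>1/2\}.$$

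Hence, for almost every $p_2$,

$$r(p_2)\int dp_1d\Omega\,\mathbf 1_E(p_1)\mathbf 1_E(p_3)=\int dp_1d\Omega\,\mathbf 1_E(p_1)\mathbf 1_E(p_3)\,r(p_4).$$

The integral on the left is positive by (G3). Both integrals are continuous in $p_2$. Indeed, at fixed $(q,\Omega)$ a shift of $p_2$ translates all momenta, each momentum has an absolutely continuous distribution by (G1), and translations are continuous in $L^1_{\rm loc}$. The integer-valued function $r$ thus agrees almost everywhere with a continuous function and is constant.

If $r=0$, then (G2) shows that $W_2$ has range $\mathbb Ce(p_1)$ for almost all $p_1\in E$ and almost all $p_2$ with $W_2\ne0$. This would give $\mathrm{rank}\,\rho=1$. Hence $r\ge1$, and $W\ne0$ almost everywhere.

*Step 2: factorization.* Let $E'$ be the set on which $\tilde W$ is invertible. Its complement has finite measure. On $E'$ put $X=W\tilde W^{-1}$. For collisions within $E'$,

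$$V_0(X_1\otimes X_2)=(X_3\otimes X_4)V_0. \tag{C1}$$

The Hermitian operator $X_1\otimes X_2$ therefore preserves $\ker V_0$, the symmetric subspace. This gives $X_1\otimes X_2=X_2\otimes X_1$. By (G2) this holds for almost all pairs in $E'$. Hence $X=\chi(p)Z_0$ on $E'$, with a scalar $\chi>0$ and a constant matrix $Z_0\ge0$.

*Step 3: no saturation.* By (G1), every $p_1$ has a positive measure of collisions with $p_2,p_3,p_4\in E'$. For these,

$$V_0(W_1\otimes X_2)=(X_3\otimes X_4)V_0(\tilde W_1\otimes1).$$

If $Z_0$ had rank one, the right side would vanish. The range of $W_1$ would then lie in that of $Z_0$, and $\rho$ would have rank one. So $\mathrm{rank}\,Z_0\ge2$. If $\tilde W_1u=0$, the equation gives $u\wedge y=0$ for all $y$ in the range of $Z_0$, so $u=0$. Thus $E'$ has full measure.

*Step 4: thermal form.* Since $\mathrm{Tr}[V_0(Z_0\otimes Z_0)]>0$, the trace of Eq. (C1) gives $\chi_1\chi_2=\chi_3\chi_4$. Every measurable, almost everywhere finite additive collision invariant is a linear combination of $1$, $p$ and $p^2$ [19]. Hence $\chi\propto e^{-\beta(p-\bar p)^2/2M}$, and integrability requires $\beta>0$.

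Now write $X$ as in Eq. (13). By energy and momentum conservation, $\Xi_\Delta=0$ becomes $[Z\otimes Z,V_\Delta]=0$. Summing over $\Delta$ gives $[Z\otimes Z,V]=0$. In particular $V$ preserves the range of $P_A(Z\otimes Z)$, so the range of $Z$ is closed. ∎

## Appendix D: Impurities at strong field

We prove Lemma 3 in regime II, where slow impurities may lack the energy for a spin-changing collision. The vector $\zeta$ is now a level $|m\rangle$. Conservation of magnetization allows arbitrarily small $\varepsilon$ only if $m=\bar m$, so $|m|<F-2$. By Lemma 1(a), every pair $(m,a)$ with $a\ne m$ has a spin-changing channel. Its outgoing atoms are both impurities.

Write $\dot\varepsilon=r_+-r_-$, where $r_+$ is the rate of these processes and $r_-\le C\varepsilon\varepsilon_1$ is the reverse rate. We claim that there is a $k$ such that, for $t\ge t_0$,

$$\varepsilon<1/k\ \text{ and }\ \dot\varepsilon<0\quad\Longrightarrow\quad\varepsilon_1\le kD. \tag{D1}$$

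Then $d\ln\varepsilon/dt\ge-CkD$ whenever $\varepsilon<1/k$, and Eq. (9) proves the lemma.

If (D1) fails, there is a sequence of states with $\varepsilon\to0$, $r_+=o(\varepsilon_1)$ and $D=o(\varepsilon_1)$. For large fixed $K$, an impurity with $|p|>K$ exceeds every Zeeman threshold in collisions with a fixed fraction of the majority atoms. Pauli blocking of the products costs $o(\varepsilon_1)$ by Eq. (A2). Therefore

$$r_+\ge c\int_{|p|>K}x\langle p\rangle-o(\varepsilon_1).$$

Along a subsequence, some impurity component $W_{aa}/\varepsilon_1$ thus converges to a nonzero measure $\sigma$ with compact support. Also $W_{mm}$ converges weakly to a function $z$ with entropy at least $s(t_0)$. The set $E=\{0<z<1\}$ has positive measure.

Use the test matrix $\varphi=\phi(p)|a\rangle\langle a|$ with $\phi=\min\{1,\mathrm{dist}(p,\mathrm{supp}\,\sigma)\}$. Every collision involves an impurity, so Eq. (10) gives

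$$\left|\int\mathrm{Tr}(\varphi I)\right|\le C\sqrt{D\varepsilon_1}=o(\varepsilon_1).$$

In the last form of Eq. (8), spin-changing collisions, collisions between impurities and blocking by impurities all contribute $o(\varepsilon_1)$. Only elastic $(m,a)$ collisions remain. Dividing by $\varepsilon_1$ and using (A3), we obtain

$$\int d\sigma(p_2)\int|q|\,dp_1d\Omega\ z_1(1-z_3)\,\phi(p_4)=0.$$

The inner integral is nonnegative and continuous in $p_2$, so it vanishes on $\mathrm{supp}\,\sigma$.

Choose a density point $p_0$ of $E$ with $\mathrm{supp}\,\sigma\ne\{p_0\}$, and let $p_2\in\mathrm{supp}\,\sigma$ be farthest from $p_0$. For the collisions of (G3), energy conservation gives $|p_4-p_0|>|p_2-p_0|$, so $\phi(p_4)>0$. The inner integral is then positive at $p_2$, a contradiction. ∎

## Appendix E: Momentum tails and strong convergence

*Uniform fourth moment.* Let $\varepsilon\ge\varepsilon_0>0$. Insert $\varphi=|p|^4$ in the last form of Eq. (8). To justify this as an upper bound, continue $\varphi$ linearly in $p^2$ beyond a cutoff and remove the cutoff by Fatou's lemma. The weight $\mathrm{Tr}[V_\Delta^\dagger\tilde W_{34}V_\Delta W_{12}]$ is nonnegative, and the positive term of Eq. (B1) contributes at most $C\int f\langle p\rangle^3$.

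In the negative term keep only $\Delta=0$, $|p_2|\le K$, $|p_1|\ge K'\ge6K$ and $|\Omega\cdot\hat q|\le1/2$. There $|p_3|,|p_4|\ge|p_1|/4$, and the weight is at least

$$\tfrac12a_{\min}^2\mathrm{Tr}[W_1(f_2-W_2)]-Cf_1(f_3+f_4).$$

Since $n-\rho\ge\varepsilon_0$, we can choose $K$ with $\int_{|p_2|\le K}(f_2-W_2)\ge\varepsilon_0/2$. By (G1), the integral of $f_3+f_4$ over the retained $(p_2,\Omega)$ is at most $C/p_1^2$. For large $K'$ the integrated weight therefore exceeds $cf_1$. Hence

$$\dot m_4\le C\int f\langle p\rangle^3-c\int_{|p|\ge K'}f|p|^5\le C-c\,m_4,$$

and $m_4$ is uniformly bounded.

*Strong convergence.* Let $u=W-W_{\rm eq}$, which tends weakly to zero. The commutator contributes $-(i/\hbar)\int\mathrm{Tr}(u[QS_z^2+V^{\rm mf},W_{\rm eq}])=o(1)$ to $\frac12\frac d{dt}\int\mathrm{Tr}\,u^2$.

Expand the collision contribution $\int\mathrm{Tr}(uI[W])$ in powers of $u$, using $\Xi_\Delta[W_{\rm eq}]=0$. By Appendix A, every term containing $u$ at two or three different momenta tends to zero. What remains is

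$$\frac12\frac d{dt}\int\mathrm{Tr}\,u^2=-2\int\mathrm{Tr}[u(G_{\rm eq}+L_{\rm eq})u]-2\sum_\Delta\int d\nu_\Delta\mathrm{Tr}[u_{12}V_\Delta^\dagger u_{34}V_\Delta]+o(1).$$

The quartic term has a definite sign. Positivity of such collision integrals was exploited in the scalar case by Liu and Lu [11]. Define the Hermitian matrix

$$\Gamma(P,\omega)=\int dp_1dp_2\,\delta(P-p_1-p_2)\,\delta(\omega-H_{1+2})\,u_1\otimes u_2,\qquad H=\frac{p^2}{2M}+Q'S_z^2.$$

In both regimes the sum over $\Delta$ is a positive multiple of

$$\int dP\,d\omega\ \mathrm{Tr}\left[(V^{1/2}\Gamma V^{1/2})^2\right]\ge0.$$

On $|p|\le K$ we have $L_{\rm eq}\ge c_K>0$, because $W_{\rm eq}$ and $\tilde W_{\rm eq}$ are locally bounded below and $\mathrm{Tr}_2P_A=(N-1)/2$. Thus $y=\int\mathrm{Tr}\,u^2$ satisfies

$$\dot y\le-4c_K\left(y-CK^{-2}\right)+o(1).$$

Since $K$ is arbitrary, $y\to0$. The uniform fourth moment turns this into the convergence stated in the theorem.
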